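\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
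\newcommand{\cur}{\sqrt{-1}\Theta}
\newcommand{\Nak}{\mathrm{Nak}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\loc}{\mathrm{loc}}

\title[Koll\'ar's decomposition theorem]{Koll\'ar's decomposition theorem for\\ singular Nakano semi-positive metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Koll\'ar's decomposition theorem for Nakano semi-positive singular Hermitian metrics of any rank: under a proper K\"ahler morphism, the derived direct image of the adjoint multiplier submodule sheaf is the direct sum of its cohomology sheaves. The spaces may be singular, and the bundle need only be defined on a Zariski open set, provided its $L^2$-sheaf is coherent. Applications include Koll\'ar's conjecture for variations of Hodge structure with an arbitrary pseudo-effective twist, and a bound on the projective dimension of higher direct images. We also show that the Le Potier-type isomorphism for $p$-forms fails for singular metrics.
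\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank $r$ on a complex manifold $X$, with projectivization $\pi:\PP(E^*)\to X$ and tautological quotient $L_E$. The isomorphisms of Kobayashi--Ochiai and Le Potier compute the cohomology of $S^mE$ and $\Omega^p_X\otimes E$ on $\PP(E^*)$. They hold because certain higher direct images vanish. For a general morphism $f:X\to Y$ of projective manifolds, the higher direct images of $K_X$ do not vanish, and the substitute is Koll\'ar's theorem \cite{Kol86}:
\begin{equation}\label{kollar}
Rf_*K_X\simeq\bigoplus_q R^qf_*K_X[-q].
\end{equation}
The purpose of this paper is to prove \eqref{kollar} with coefficients in a vector bundle carrying a singular metric.

A singular Hermitian metric $h$ on $E$ is a measurable field of Hermitian forms that is finite and positive definite almost everywhere. It is \emph{Griffiths semi-positive} if $|\xi|^2_{h^*}$ is plurisubharmonic for every local holomorphic section $\xi$ of $E^*$. The holomorphic sections $s$ with $|s|^2_h\in L^1_\loc$ form the \emph{multiplier submodule sheaf} $\calE(h)$.

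Liu--Liu--Yang--Zhou \cite{LLYZ} considered \emph{strongly Nakano semi-positive} metrics. These are the Griffiths semi-positive $h$ for which $h_L^{r+1}\otimes\pi^*\det h^*$ is semi-positive, $h_L$ being the induced metric on $L_E$. For such metrics they identified the cohomology of $\calE(h)$ with that of a line bundle twisted by a multiplier ideal, and deduced injectivity and vanishing theorems. They also showed that a Nakano positive bundle need not be strongly Nakano semi-positive. We work with the following larger class, for which no reduction to line bundles is available.

\begin{definition}\label{def nak}
Let $\theta$ be a measurable semi-positive $(1,1)$-form. We write $(E,h)\ge_\Nak\theta$ if $h$ is Griffiths semi-positive and every point lies in a coordinate ball $B$ on which there are
\begin{enumerate}[(i)]
\item Griffiths semi-positive singular metrics $h_1\le h_2\le\cdots$ converging to $h$ almost everywhere, and
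\item measurable semi-positive forms $\theta_j$ converging to $\theta$ almost everywhere,
\end{enumerate}
such that, outside a proper analytic subset $A_j\subset B$, the metric $h_j$ is smooth and $\cur_{h_j}\ge\theta_j\otimes\mathrm{Id}_E$ in the sense of Nakano. When $\theta=0$, we call $h$ \emph{Nakano semi-positive}.
\end{definition}

\begin{remark}
\begin{enumerate}[(i)]
\item Definitions by approximation go back to de Cataldo \cite{Cat98}. Ours is purely local and requires no equisingularity.
\item The class is closed under tensor products. It contains all semi-positive singular metrics on line bundles and all strongly Nakano semi-positive metrics (Proposition \ref{examples}).
\item By Watanabe's local approximation theorem \cite[Theorem 4.1]{Wat26a}, it also contains every metric that is locally bounded below and locally satisfies the optimal $L^2$-estimates for $(n,q)$-forms for all $q\ge1$. Our proofs do not use this fact.
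\end{enumerate}
\end{remark}

Let now $X$ be a reduced irreducible complex space of dimension $n$, and let $X^\circ\subset X_{\rm reg}$ be a dense Zariski open set. Let $(E,h)\ge_\Nak0$ be defined on $X^\circ$. The \emph{$L^2$-sheaf} $\calS=\calS(E,h)$ on $X$ consists of the holomorphic $E$-valued $n$-forms on $X^\circ$ that are square integrable locally on $X$. If $X^\circ=X$, then
\[
\calS=K_X\otimes\calE(h).
\]
The sheaf $\calS$ is coherent in this case, and more generally when $h$ is tame (Proposition \ref{coherence}).

Let $\calL^q$ be the sheaf on $X$ of $E$-valued $(n,q)$-forms $v$ on $X^\circ$ such that $v$ and $\db v$ are square integrable locally on $X$. Given a proper holomorphic map $f:X\to Y$ and an open set $U\subset Y$, let $\calP^q(U)$ be the space of holomorphic $E$-valued $(n-q)$-forms $u$ on $f^{-1}(U)\cap X^\circ$ that are square integrable locally on $f^{-1}(U)$ and satisfy
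\begin{enumerate}
\item[(P1)] $d(g\circ f)\wedge u=0$ for every local holomorphic function $g$ on $U$;
\item[(P2)] $\int\{\db v,u\}_h=0$ for every $v\in\calL^{q-1}(f^{-1}(U))$ with compact support.
\end{enumerate}
Here $\{\cdot,\cdot\}_h$ is the sesquilinear wedge product. Condition (P2) is a weak form of the statement that $u$ is closed for the Chern connection. No K\"ahler form enters the definition of $\calP^q$.

\begin{theorem}[Main Theorem]\label{main}
Let $f:X\to Y$ be a proper K\"ahler morphism to a complex space, with relative K\"ahler form $\omega$. Assume that $(E,h)\ge_\Nak0$ on $X^\circ$ and that $\calS=\calS(E,h)$ is coherent.
\begin{enumerate}[$(\rm i)$]
\item For every $q$, the map $u\mapsto[\omega^q\wedge u]$ is an isomorphism of $\calO_Y$-modules
\[
\calP^q\xrightarrow{\ \simeq\ }R^qf_*\calS .
\]
\item Suppose that $(E,h)\ge_\Nak\theta$, and let $u$ be a section of $\calP^q$. Then for almost every $x$, we have $\eta\wedge u(x)=0$ for all $\eta\in T^*_xX$ with $\sqrt{-1}\,\eta\wedge\bar\eta\le\theta(x)$.
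\item In the derived category of $\calO_Y$-modules,
\[
Rf_*\calS\simeq\bigoplus_{q}R^qf_*\calS[-q].
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The following cases were known.
\begin{enumerate}[(i)]
\item For a smooth metric on a manifold, the harmonic representation (i) is due to Takegoshi \cite{Tak95}. The splitting was derived from it by Matsumura \cite{Mat16} and Fujisawa \cite{Fuj15}.
\item For metrics that are smooth on $X^\circ$, the decomposition is due to Shentu--Zhao \cite{SZ21}. In \cite{SZ22,SZ24} they treated Hodge-theoretic coefficients twisted by $\mathbb Q$- and $\mathbb R$-divisors, and pointed out the problem of general multiplier ideals.
\item For pseudo-effective line bundles on manifolds, torsion-freeness and injectivity are in \cite{Mat22}. Takegoshi's theory has recently been extended to this case; see \cite[Theorem 2.15]{QZZ26} and the introduction of \cite{Wat26b}.
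\item When $X=X^\circ$ and $Y$ is a point, (i) is the hard Lefschetz theorem of Demailly--Peternell--Schneider \cite{DPS01} and Wu \cite{Wu21} in rank one, and of Watanabe \cite{Wat26a} in higher rank.
\end{enumerate}
To our knowledge, (iii) is new for general Nakano semi-positive singular metrics of rank at least two, already for morphisms of projective manifolds. It also appears to be new for a degenerating Hodge metric twisted by an arbitrary plurisubharmonic weight. The theorem says nothing about $\calE(h)$ when $h$ is only Griffiths semi-positive.
\end{remark}

We follow Takegoshi's outline, but the analytic input is different. The arguments in \cite{DPS01,Mat22,Wat26a} regularize $h$ globally and then control the resulting loss of positivity. We prove the Bochner--Kodaira inequality, including its gradient term, for the singular metric itself (Proposition \ref{BK}). Two observations make this possible. First, the inequality passes to monotone limits, because the Laplacians converge in the strong resolvent sense. Second, it is local, because the error terms created by a partition of unity cancel exactly. Local approximations therefore suffice, and no positivity is lost.

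We turn to applications, keeping the hypotheses of Theorem \ref{main}. Firstly, every K\"ahler morphism has a Le Potier-type isomorphism.

\begin{corollary}[Corollary \ref{leray}]
For every holomorphic vector bundle $W$ on $Y$,
\[
H^k(X,\calS\otimes f^*W)\simeq\bigoplus_{p+q=k}H^p(Y,R^qf_*\calS\otimes W).
\]
\end{corollary}

The isomorphism of \cite[Theorem 1.3(i)]{LLYZ} is a case in which only the term $q=0$ survives.

Secondly, torsion-freeness, injectivity and vanishing follow quickly from the description of $\calP^q$. Koll\'ar conjectured these properties, together with decomposition, for variations of Hodge structure, and Saito \cite{Sai91} proved the conjecture. It remains true after any Nakano semi-positive singular twist.

\begin{corollary}[Corollary \ref{vhs}]
Let $X$ be smooth, and let $(S,h_S)$ be the smallest nonzero Hodge bundle of a polarized variation of Hodge structure on $X^\circ$. Let $(F,h_F)\ge_\Nak0$ on $X$. Then $\calS(S\otimes F,h_S\otimes h_F)$ is coherent and satisfies decomposition, torsion-freeness, injectivity and vanishing.
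\end{corollary}

Thirdly, the splitting restricts the singularities of the direct images.

\begin{corollary}[Theorem \ref{flat}]
If $Y$ is smooth and $\calS$ is flat over $Y$, then the stalks of $R^qf_*\calS$ have projective dimension at most $q$. In particular, $f_*\calS$ is locally free.
\end{corollary}

Finally, the restriction to forms of top holomorphic degree matters. The May 2024 version of \cite{LLYZ} also states, as Theorem 1.3(ii), an isomorphism
\begin{equation}\label{pforms}
H^q(X,\Omega_X^p\otimes\calE(h))\simeq
H^q\big(\PP(E^*),\Omega^p_{\PP(E^*)}\otimes L_E\otimes\calI(h_L^{r+1}\otimes\pi^*\det h^*)\big).
\end{equation}

\begin{proposition}[Proposition \ref{obstruction}, Example \ref{counter}]
Let $h$ be a strongly Nakano semi-positive metric on a trivial bundle over a ball. If \eqref{pforms} holds for $p=q=1$, then $\calE(h)=\calJ\cdot\calO(E)$ for an ideal sheaf $\calJ$. The isomorphism \eqref{pforms} fails for a strongly Nakano semi-positive metric on $\calO(2)\oplus\calO(1)$ over $\PP^1$.
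\end{proposition}

The plan of the paper is the following.
\begin{itemize}
\item Section \ref{prelim} fixes notation, gives examples and lists the classical results we need.
\item Section \ref{proof} proves the Bochner--Kodaira inequality and Theorem \ref{main}.
\item Section \ref{appl} contains the applications and the counterexample.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Notation and convention}

\begin{itemize}
\item Smooth functions, forms and metrics on a complex space are local restrictions from an ambient manifold. Any two Hermitian metrics are locally comparable, so $\calL^q$ and $\calP^q$ do not depend on a choice of metric. The operator $\db$ is taken in the sense of distributions on $X^\circ$.
\item A proper map $f:X\to Y$ is \emph{K\"ahler} if there is a smooth closed real $(1,1)$-form $\omega$ on $X$ with the following property. For every $y\in Y$ and every embedding $g$ of a neighborhood of $y$ into some $\CC^N$, the form $\omega+C\ddbar|g\circ f|^2$ is K\"ahler near $f^{-1}(y)$ for large $C$. Projective morphisms and proper maps from K\"ahler spaces are examples.
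\item We set $\{a\otimes e,b\otimes e'\}_h=\langle e,e'\rangle_h\,a\wedge\bar b$. For a $(1,0)$-form $\eta$,
\begin{equation}\label{kill}
\eta\wedge u=0\quad\Longrightarrow\quad\{\bar\eta\wedge v,u\}_h=0\ \text{ for all }v.
\end{equation}
\end{itemize}

Let $(M,\omega)$ be a K\"ahler manifold of dimension $n$. Every $E$-valued $(n,q)$-form can be written uniquely as
\[
\alpha=\frac{\omega^q}{q!}\wedge\gamma,
\]
where $\gamma$ has bidegree $(n-q,0)$. We call $\gamma$ the form \emph{associated} with $\alpha$. Up to a constant of modulus one, it equals $*\alpha$. Hence, for a constant $c=c(n,q)$ of modulus one and every $(n,q)$-form $w$,
\begin{equation}\label{star}
|\alpha|=|\gamma|,\qquad \langle w,\alpha\rangle\,dV_\omega=c\,\{w,\gamma\}_h .
\end{equation}
If $\theta=\sqrt{-1}\sum_l\eta_l\wedge\bar\eta_l$ at a point, a computation in an orthonormal coframe gives
\begin{equation}\label{curv}
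\theta[\gamma]:=\langle[\theta,\Lambda_\omega]\alpha,\alpha\rangle=\sum_l|\eta_l\wedge\gamma|^2 .
\end{equation}

A Griffiths semi-positive metric is locally an increasing limit of smooth Griffiths semi-positive metrics, and $-\log\det h$ is plurisubharmonic \cite{Rau15}. In a local frame we therefore have $C^{-1}\le h\le C\det h$. It follows that $L^2$ forms for $h$ have locally square integrable coefficients. It also follows that $h$ is locally integrable outside the zero set of the multiplier ideal $\calI(\det h)$. Thus the maximal operator $\db$ on
\[
H=\bigoplus_qL^2_{n,q}(M,\omega,h)
\]
is closed and densely defined. We denote its Hilbert space adjoint by $\db^*$, and put
\[
Q(\alpha)=\|\db\alpha\|^2+\|\db^*\alpha\|^2,\qquad \Dom Q=\Dom\db\cap\Dom\db^*.
\]
This is the quadratic form of the self-adjoint operator $\Box=\db\db^*+\db^*\db$.

\subsection{Nakano semi-positive singular metrics}

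\begin{proposition}\label{examples}
\begin{enumerate}[$(\rm i)$]
\item If $(L,e^{-\varphi})$ is a line bundle with plurisubharmonic weights, then $(L,e^{-\varphi})\ge_\Nak(\ddbar\varphi)_{ac}$.
\item If $(E,h)\ge_\Nak\theta$ and $(E',h')\ge_\Nak\theta'$, then $(E\otimes E',h\otimes h')\ge_\Nak\theta+\theta'$.
\item If $h$ is strongly Nakano semi-positive, then $(S^mE,S^mh)\ge_\Nak0$ for all $m\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The convolutions of $\varphi$ with radial kernels decrease to $\varphi$. Their complex Hessians converge almost everywhere to $(\ddbar\varphi)_{ac}$, by Lebesgue's differentiation theorem.

(ii) Use the metrics $h_j\otimes h'_j$ and the forms $\theta_j+\theta_j'$.

(iii) Over a trivializing ball $B$, the metric $h_L^{m+r}\otimes\pi^*\det h^*$ corresponds to a plurisubharmonic function $\Phi(z,w)$ on $B\times(\CC^r\setminus\{0\})$ that is logarithmically homogeneous in $w$. Average $\Phi(z+\varepsilon a,w+\varepsilon Aw)$ against a smooth radial kernel in $(a,A)\in\CC^n\times\mathrm{End}(\CC^r)$. Over a smaller ball, this gives smooth functions of the same type that decrease to $\Phi$ as $\varepsilon\downarrow0$. By Berndtsson's theorem \cite{Ber09}, the corresponding $L^2$-metrics on $S^mE$ are smooth and Nakano semi-positive. They increase to the $L^2$-metric of $\Phi$, which is a constant multiple of $S^mh$ almost everywhere \cite[proof of Proposition 3.1]{LLYZ}.
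\end{proof}

\subsection{Some results used in the proof}

The first lemma can be found in \cite[Chapters VII and VIII]{Dem}.

\begin{lemma}\label{classical}
\begin{enumerate}[$(\rm i)$]
\item Let $h$ be smooth, and let $\alpha$ be a smooth compactly supported $(n,q)$-form with associated form $\gamma$. Then
\[
Q(\alpha)=\|\db\gamma\|^2+\int_M\langle[\cur_h,\Lambda_\omega]\alpha,\alpha\rangle\,dV_\omega .
\]
If $\omega$ is complete, such forms are dense in $\Dom Q$ for the graph norm.
\item For an $(n,q)$-form $\alpha$, the density $|\alpha|^2_{\omega,h}\,dV_\omega$ does not increase when $\omega$ increases.
\item If $v$ and $w$ have $L^2_\loc$ coefficients and $\db v=w$ outside a nowhere dense analytic set, then $\db v=w$ everywhere.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Th\'eor\`eme 1.5]{Dem82}}]\label{complete}
Let $V$ be a K\"ahler space with a smooth plurisubharmonic exhaustion $\rho$, and let $Z\supset V_{\rm sing}$ be a nowhere dense analytic set. Then $\{\rho<c\}\setminus Z$ carries a complete K\"ahler metric for every $c$.
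\end{lemma}

The reference treats manifolds. For a singular space, one applies it to a projective resolution of a larger sublevel set, which is K\"ahler.

We shall also use Grauert's theorem that higher direct images of a coherent sheaf under a proper map are coherent.

\section{Proof of the Main Theorem}\label{proof}

\subsection{The Bochner--Kodaira inequality for singular metrics}

Let $\omega$ be a K\"ahler form on a manifold $M$. Let $h$ be Griffiths semi-positive, and let $\theta$ be measurable and semi-positive. We say that $(\omega,h,\theta)$ \emph{satisfies} (BK) \emph{on} $M$ if, for every $(n,q)$-form $\alpha\in\Dom Q$, the associated form $\gamma$ has $\db\gamma\in L^2$ and
\begin{equation}\tag{BK}
\|\db\gamma\|^2+\int_M\theta[\gamma]\,dV_\omega\le Q(\alpha).
\end{equation}

\begin{lemma}\label{limit}
Suppose that $(\omega_j,h_j,\theta_j)$ satisfies $({\rm BK})$ on $M$ for every $j$, and that
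\[
\omega\le\omega_j\le\omega_1,\qquad h_1\le h_j\le h .
\]
If $(\omega_j,h_j,\theta_j)\to(\omega,h,\theta)$ almost everywhere, then $(\omega,h,\theta)$ satisfies $({\rm BK})$ on $M$.
\end{lemma}

\begin{proof}
The argument is an instance of Mosco convergence \cite{Mos69}.

\emph{Step 1: a common Hilbert space.}
Let $H_j$ and $Q_j$ be the space and the quadratic form defined by $(\omega_j,h_j)$. Define pointwise positive self-adjoint endomorphisms $T_j$ by
\[
|a|^2_{\omega_j,h_j}\,dV_{\omega_j}=|T_ja|^2_{\omega,h}\,dV_\omega .
\]
By Lemma \ref{classical}(ii), $|T_1a|\le|T_ja|\le|a|$. Moreover, $T_j\to1$ almost everywhere. The map $T_j:H_j\to H$ is unitary. Let $\Gamma_j\subset H\oplus H$ be the graph of $d_j=T_j\db T_j^{-1}$, and let $\Gamma$ be the graph of $d=\db$ on $H$.

\emph{Step 2: convergence of the graphs.}
If $(a,\db a)\in\Gamma$, then $(T_ja,T_j\db a)\in\Gamma_j$. This sequence tends to $(a,\db a)$ in norm, by dominated convergence.

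Next, suppose that $T_ja_j\to a$ weakly in $H$. We claim that $a_j\to a$ as distributions. Pairing with a test form is continuous on $H_1$, so it has the form $b\mapsto\int\langle b,\phi\rangle_{\omega,h}\,dV_\omega$ with $T_1^{-1}\phi\in H$. Since $|T_j^{-1}\phi|\le|T_1^{-1}\phi|$, we have $T_j^{-1}\phi\to\phi$ in $H$. Hence
\[
\int\langle a_j,\phi\rangle_{\omega,h}\,dV_\omega=(T_ja_j,T_j^{-1}\phi)\longrightarrow(a,\phi),
\]
which proves the claim. Consequently, every weak limit of elements of the $\Gamma_j$, along any subsequence, lies in $\Gamma$.

Let $P_j$ and $P$ be the orthogonal projections onto $\Gamma_j$ and $\Gamma$. For $z\in\Gamma$, the first observation gives $P_jz\to z$. For $z\perp\Gamma$, the second gives $\|P_jz\|^2=(P_jz,z)\to0$. Thus $P_j\to P$ strongly.

\emph{Step 3: convergence of the resolvents.}
The diagonal blocks of the projection onto the graph of $d$ are
\[
P^{11}=(1+d^*d)^{-1},\qquad P^{22}=1-(1+dd^*)^{-1}.
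\]
Since $d^2=0$, the splitting $H=\ker d\oplus(\ker d)^\perp$ reduces both $d^*d$ and $dd^*$. The first operator vanishes on the first summand, and the second operator on the second. Therefore
\[
(1+\Box)^{-1}=(1+d^*d)^{-1}+(1+dd^*)^{-1}-1=P^{11}-P^{22}.
\]
The same formula holds for $\Box_j=d_jd_j^*+d_j^*d_j$. Hence $(1+\Box_j)^{-1}\to(1+\Box)^{-1}$ strongly.

\emph{Step 4: passage to the limit.}
Let $\alpha\in\Dom\Box$ be an $(n,q)$-form, and put $b=(1+\Box)\alpha$. Define $\alpha_j\in\Dom Q_j$ by $T_j\alpha_j=(1+\Box_j)^{-1}b$. Then $T_j\alpha_j\to\alpha$ in $H$, and
\[
Q_j(\alpha_j)=(b,T_j\alpha_j)-\|T_j\alpha_j\|^2\longrightarrow(b,\alpha)-\|\alpha\|^2=Q(\alpha).
\]
After passing to a subsequence, $T_j\alpha_j$ converges almost everywhere and is dominated by an $L^2$ function. Let $\gamma_j$ be associated with $\alpha_j$ by $\omega_j$. The metrics $\omega_j$ are locally uniformly comparable, and $h_j\ge h_1$. So $\gamma_j\to\gamma$ almost everywhere and in the unweighted space $L^2_\loc$. Fatou's lemma now handles the curvature term in (BK).

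By (BK), the forms $\db\gamma_j$ are bounded in the unweighted $L^2_\loc$. Hence they converge weakly there to $\db\gamma$. By the theorems of Egorov and Lusin, $M$ is exhausted up to a null set by compact sets $K$ on which $h$ is bounded and $(\omega_j,h_j)\to(\omega,h)$ uniformly. On such a set,
\[
\int_K|\db\gamma|^2_{\omega,h}\,dV_\omega\le\liminf_j\int_M|\db\gamma_j|^2_{\omega_j,h_j}\,dV_{\omega_j}.
\]
This proves (BK) for $\alpha\in\Dom\Box$. Finally, $\Dom\Box$ is dense in $\Dom Q$ for the graph norm, and the left side of (BK) is lower semicontinuous on $H$.
\end{proof}

\begin{proposition}\label{BK}
Suppose that $M$ carries a complete K\"ahler metric and that $(E,h)\ge_\Nak\theta$ on $M$. Then $(\omega,h,\theta)$ satisfies $({\rm BK})$ for every K\"ahler form $\omega$ on $M$.
\end{proposition}

\begin{proof}
If $\widetilde\omega$ is a complete K\"ahler metric, so is $\omega+\widetilde\omega/j$. By Lemma \ref{limit}, it is therefore always enough to treat complete metrics. In particular, the proposition holds for smooth $h$, by Lemma \ref{classical}(i).

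\emph{Step 1: the inequality on small balls.}
Let $B,h_j,\theta_j,A_j$ be as in Definition \ref{def nak}. Enlarging $A_j$ to a hypersurface, we may assume that $B\setminus A_j$ is Stein. By the smooth case, $(\omega,h_j,\theta_j)$ satisfies (BK) on $B\setminus A_j$. By Lemma \ref{classical}(iii), the maximal operators $\db$ on $B\setminus A_j$ and on $B$ coincide, so (BK) holds on $B$. Lemma \ref{limit} then gives (BK) for $(\omega,h,\theta)$ on $B$.

\emph{Step 2: forms with compact support.}
Let $\alpha\in\Dom Q$, and let $\chi$ be a real smooth function with compact support in $B$. Testing $\alpha$ against $\db(\chi v)$, for $v\in\Dom\db$ on $B$, shows that $\chi\alpha\in\Dom Q$ on $B$, with
\[
\db(\chi\alpha)=\chi\db\alpha+e_\chi\alpha,\qquad
\db^*(\chi\alpha)=\chi\db^*\alpha-e_\chi^*\alpha,
\qquad\text{where } e_\chi=\db\chi\wedge\cdot\,.
\]
Suppose that $\alpha$ has compact support. Choose finitely many such functions $\chi_i$, supported in balls as in Step 1, with $\sum\chi_i^2=1$ near the support of $\alpha$. By Step 1, each $\db(\chi_i\gamma)$ is in $L^2$, and hence so is $\db\gamma$. Since $\sum\chi_i\db\chi_i=0$, the cross terms cancel, as in the IMS localization formula:
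\begin{align*}
\sum_iQ(\chi_i\alpha)&=Q(\alpha)+\sum_i\big(\|e_{\chi_i}\alpha\|^2+\|e_{\chi_i}^*\alpha\|^2\big),\\
\sum_i\|\db(\chi_i\gamma)\|^2&=\|\db\gamma\|^2+\sum_i\|e_{\chi_i}\gamma\|^2 .
\end{align*}
Now $e_\chi e_\chi^*+e_\chi^*e_\chi=|\db\chi|^2$. Also $e_\chi^*\gamma=0$, because $\gamma$ has bidegree $(n-q,0)$. By \eqref{star}, we get the pointwise identity
\[
|e_\chi\alpha|^2+|e_\chi^*\alpha|^2=|\db\chi|^2|\alpha|^2=|\db\chi|^2|\gamma|^2=|e_\chi\gamma|^2 .
\]
The two error terms are thus equal. Summing (BK) for the forms $\chi_i\alpha$ gives (BK) for $\alpha$.

\emph{Step 3: the general case.}
We may assume that $\omega$ is complete. Take compactly supported cut-off functions $\chi_\nu\to1$ with $0\le\chi_\nu\le1$ and $\sup|d\chi_\nu|\to0$. Then $\chi_\nu\alpha\to\alpha$ in the graph norm of $Q$, and (BK) passes to the limit.
\end{proof}

\subsection{The $L^2$ resolution}

Suppose that $\theta\ge\omega$ in Proposition \ref{BK}. Then \eqref{curv} gives $\Box\ge q$ on $(n,q)$-forms. Hence every $\db$-closed $L^2$ form of degree $q\ge1$ is $\db$ of an $L^2$ form.

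\begin{lemma}\label{resolution}
The complex $(\calL^\bullet,\db)$ is a resolution of $\calS$ by fine $\calO_X$-modules. In particular, $f_*\calL^\bullet$ represents $Rf_*\calS$.
\end{lemma}

\begin{proof}
The $\calL^q$ are modules over the smooth functions on $X$, and the kernel of $\db$ on $\calL^0$ is $\calS$. Let $V$ be the intersection of $X$ with a small ball in a local embedding, with coordinates $z$. By Lemma \ref{complete}, $V\cap X^\circ$ carries a complete K\"ahler metric. The observation above, applied to $\omega=\ddbar|z|^2$ and $he^{-|z|^2}$, gives exactness in positive degrees.
\end{proof}

When $X$ is smooth, we call $h$ \emph{tame} if, near each point of $X$, the bundle $E$ extends to a vector bundle $\overline E$ and $h\ge|g|^2h_0$. Here $h_0$ is a smooth metric on $\overline E$ and $g\not\equiv0$ is holomorphic. This holds automatically if $X^\circ=X$. When $X$ is singular, we require the same on a resolution.

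\begin{proposition}\label{coherence}
If $(E,h)\ge_\Nak0$ is tame, then $\calS$ is coherent.
\end{proposition}

\begin{proof}
This is Nadel's argument. The $L^2$ norm of an $n$-form is invariant under modifications, so by Grauert's theorem we may assume that $X$ is a small ball. Then $\calS$ is contained in the coherent sheaf $\mathcal F=g^{-1}K_X\otimes\overline E$. By the Noetherian property, the subsheaf $\mathcal G\subset\calS$ generated by the global $L^2$ sections is coherent.

Let $s\in\calS_x$, and let $\chi$ be a cut-off function with small support that equals $1$ near $x$. By Proposition \ref{examples}, we can solve $\db v=\db\chi\wedge s$ on $X^\circ$, with $v$ square integrable for $he^{-|z|^2}|z-x|^{-2(n+k)}$. Then $\chi s-v$ is a global $L^2$ section, and $v_x\in\mm_x^k\mathcal F_x$. So $s\in\mathcal G_x+\mm_x^k\mathcal F_x$ for every $k$. Krull's intersection theorem gives $s\in\mathcal G_x$.
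\end{proof}

\subsection{Proof of Theorem \ref{main}-(i) and (ii)}

Condition (P2) is local, by partitions of unity, so $\calP^q$ is a sheaf. Let $u$ satisfy (P1), and let $\chi$ be the pull-back of a smooth function on $Y$. Then \eqref{kill} gives
\begin{equation}\label{base}
\{\db(\chi v),u\}_h=\chi\{\db v,u\}_h .
\end{equation}
Taking $\chi$ antiholomorphic shows that $\calP^q$ is an $\calO_Y$-module. For $u\in\calP^q$, the form $\omega^q\wedge u$ is a $\db$-closed section of $f_*\calL^q$. Thus the map in (i) is defined. It is the identity for $q=0$, so we assume $q\ge1$.

Fix $y\in Y$ and a local embedding $g$ of $Y$ with $g(y)=0$. Put
\[
t=(t_1,\dots,t_N)=g\circ f,\qquad X_\delta=\{|t|<\delta\},\qquad M_\delta=X_\delta\cap X^\circ .
\]
We consider only small $\delta$, so that $\omega'=\omega+C\ddbar|t|^2$ is K\"ahler near the compact set $\overline{X_\delta}$. Norms will be taken with respect to $\omega'$ and $he^{-|t|^2}$. If $u$ satisfies (P1), then
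\begin{equation}\label{same}
\omega'^{\,q}\wedge u=\omega^q\wedge u .
\end{equation}
Let $\mathcal Z_\delta$ be the Hilbert space of $\db$-closed $L^2$ forms of bidegree $(n,q)$ on $M_\delta$. Put $R=(R^qf_*\calS)_y$. By Lemma \ref{resolution}, taking cohomology classes gives maps $\mathrm{cl}:\mathcal Z_\delta\to R$, and every element of $R$ lies in the image for some $\delta$.

\begin{lemma}\label{closed}
The kernel of $\mathrm{cl}:\mathcal Z_\delta\to R$ is closed.
\end{lemma}

\begin{proof}
By Grauert's theorem, $R$ is a finite $\calO_{Y,y}$-module. Hence $N_k=\mathrm{cl}^{-1}(\mm_y^kR)$ has finite codimension, and $\ker\mathrm{cl}=\bigcap_kN_k$ by Krull's theorem. It suffices to show that each $N_k$ is closed. Choose a finite-dimensional complement $F$ of $N_k$.

For $\nu\ge1$, consider the tuples $(\alpha,v,(w_I)_{|I|=k})$ with $\alpha\in\mathcal Z_\delta$, $w_I\in\mathcal Z_{\delta/\nu}$ and $v\in\Dom\db$ on $M_{\delta/\nu}$, such that
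\[
\alpha=\db v+\sum_{|I|=k}t^Iw_I\quad\text{on }M_{\delta/\nu}.
\]
With the graph norm on $v$, they form a Hilbert space $G_\nu$. The images of the first projections $G_\nu\to\mathcal Z_\delta$ have union $N_k$. By Baire's theorem and the open mapping theorem, the sum map $G_\nu\oplus F\to\mathcal Z_\delta$ is surjective and open for some $\nu$.

Let $\mathrm{pr}:\mathcal Z_\delta\to F$ be the algebraic projection along $N_k$. Its composition with the sum map is the second projection of $G_\nu\oplus F$, which is continuous. Hence $\mathrm{pr}$ is continuous, and $N_k$ is closed.
\end{proof}

\emph{Injectivity.}
Let $u\in\calP^q_y$, and suppose that $\omega^q\wedge u=\db v$ on some $X_\delta$, with $v\in\calL^{q-1}(X_\delta)$. Let $\chi\ge0$ be a smooth function of $t$ that has compact support in $X_\delta$ and equals $1$ on $X_{\delta/2}$. By (P2), \eqref{base}, \eqref{same} and \eqref{star},
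\[
0=c\int\{\db(\chi v),u\}_h=c\int\chi\{\omega'^{\,q}\wedge u,u\}_h
=q!\int\chi\,|u|^2_{\omega',h}\,dV_{\omega'}.
\]
Hence $u=0$ on $M_{\delta/2}$.

\emph{Surjectivity.}
Represent a given element of $R$ by $\alpha_0\in\mathcal Z_\delta$. Write
\[
\alpha_0=\alpha+\alpha_1,\qquad \alpha\in\ker\db\cap\ker\db^*,\qquad\alpha_1\in\overline{\operatorname{Im}\db}.
\]
By Lemma \ref{closed}, $\mathrm{cl}(\alpha_1)=0$, so $\alpha$ represents the same element. Let $\gamma$ be associated with $\alpha$ by $\omega'$.

The manifold $M_\delta$ carries a complete K\"ahler metric, by Lemma \ref{complete}. If $(E,h)\ge_\Nak\theta$, where $\theta=0$ is allowed, then $(E,he^{-|t|^2})\ge_\Nak\theta+\ddbar|t|^2$. Since $Q(\alpha)=0$, Proposition \ref{BK} and \eqref{curv} give
\begin{equation}\label{three}
\db\gamma=0,\qquad dt_l\wedge\gamma=0\ \ (1\le l\le N),\qquad\theta[\gamma]=0\ \text{ almost everywhere}.
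\end{equation}
So $\gamma$ is holomorphic and square integrable, and it satisfies (P1).

Let $v\in\calL^{q-1}(X_\delta)$ have compact support. Then $e^{|t|^2}v\in\Dom\db$. By \eqref{star} and \eqref{base},
\[
0=\big(\db(e^{|t|^2}v),\alpha\big)
=c\int e^{-|t|^2}\{\db(e^{|t|^2}v),\gamma\}_h=c\int\{\db v,\gamma\}_h .
\]
This is (P2). Thus $u=\gamma/q!$ lies in $\calP^q_y$, and $\omega^q\wedge u=\alpha$ by \eqref{same}. This proves (i).

By injectivity, every germ in $\calP^q_y$ arises from this construction. The last equation in \eqref{three}, together with \eqref{curv}, now gives (ii). \qed

\subsection{Proof of Theorem \ref{main}-(iii)}

We argue as in \cite{Fuj15}. The maps $u\mapsto\omega^q\wedge u$ are $\calO_Y$-linear and defined over all of $Y$, and they take values in $\db$-closed forms. They therefore define a morphism of complexes
\[
\bigoplus_q\calP^q[-q]\longrightarrow f_*\calL^\bullet,
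\]
where the source has zero differential. By (i), this is a quasi-isomorphism and $\calP^q\simeq R^qf_*\calS$. By Lemma \ref{resolution}, the target represents $Rf_*\calS$. \qed

\section{Applications}\label{appl}

In the first four subsections we keep the hypotheses of Theorem \ref{main}, and $\omega_Y$ denotes a Hermitian metric on $Y$.

\subsection{Le Potier-type isomorphisms}

\begin{corollary}\label{leray}
For every holomorphic vector bundle $W$ on $Y$,
\[
H^k(X,\calS\otimes f^*W)\simeq\bigoplus_{p+q=k}H^p(Y,R^qf_*\calS\otimes W).
\]
If $(E,h)\ge_\Nak\theta$ and $\theta+f^*\omega_Y$ has rank at least $\ell$ almost everywhere, then $R^qf_*\calS=0$ for $q>n-\ell$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main}(iii) and the projection formula. For the second, (P1) and Theorem \ref{main}(ii) show that a section of $\calP^q$ is divisible by $\ell$ independent covectors at almost every point. A form of degree $n-q<\ell$ with this property is zero.
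\end{proof}

As an example, let $h$ be strongly Nakano semi-positive. Take $f=\pi$ and the line bundle $L_E^{m+r}\otimes\pi^*\det E^*$, with the metric $h_L^{m+r}\otimes\pi^*\det h^*$. On almost every fiber, the absolutely continuous part $\theta$ of its curvature restricts to a positive multiple of a Fubini--Study form. So all higher direct images vanish. Together with the computation of $\pi_*$ in \cite[Proposition 3.1]{LLYZ}, this recovers \cite[Theorem 1.3(i)]{LLYZ}.

\begin{remark}
If $\mu:X'\to X$ is a modification and a K\"ahler morphism, the corollary gives $R\mu_*\calS'=\calS$, provided the $L^2$-sheaf $\calS'$ on $X'$ is coherent. For $\calS=K_X\otimes\calE(h)$, the decomposition therefore holds for every holomorphic map from a compact manifold $X$ that admits a K\"ahler modification.
\end{remark}

\subsection{Torsion-freeness and injectivity}

\begin{theorem}\label{torsion}
Assume that $Y$ is reduced and that $f$ is surjective. Then $R^qf_*\calS$ is torsion-free, and it vanishes for $q>\dim X-\dim Y$.
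\end{theorem}

\begin{proof}
Since $X$ is irreducible, $f$ has rank $\dim Y$ on a dense Zariski open set. The vanishing follows from Corollary \ref{leray}. If $g\in\calO_{Y,y}$ is not a zero divisor, then $g\circ f$ has nowhere dense zero set. So multiplication by $g$ is injective on $\calP^q_y$.
\end{proof}

\begin{theorem}\label{injectivity}
Let $L$ be a line bundle on $X$ with a smooth semi-positive metric, and let $0\ne s\in H^0(X,L^k)$ with $k\ge1$. Then for every $q$ the map
\[
R^qf_*(\calS\otimes L)\xrightarrow{\ \otimes s\ }R^qf_*(\calS\otimes L^{k+1})
\]
is injective.
\end{theorem}

\begin{proof}
Following Enoki's idea, we show that multiplication by $s$ preserves harmonic representatives. Let $e^{-\varphi}$ be the given metric on $L$. In a local frame, put
\[
\varphi'=\frac1k\log\big(e^{k\varphi}+|s|^2\big),\qquad\eta=\partial s-ks\,\partial\varphi .
\]
Then $e^{-\varphi'}$ is a smooth metric on $L$, and
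\[
\ddbar\varphi'\ \ge\ \frac{e^{-k\varphi}}{k\,(1+|s|^2e^{-k\varphi})^2}\,\sqrt{-1}\,\eta\wedge\bar\eta .
\]
Equip $E\otimes L$ with $h'=he^{-\varphi'}$, and $E\otimes L^{k+1}$ with $h''=h'e^{-k\varphi}$. Let $u$ be a section of $\calP^q$ for $h'$. By Theorem \ref{main}(ii), $\eta\wedge u=0$.

If $v$ is a test form in (P2) for $h''$, then $v'=\bar se^{-k\varphi}v$ is a test form for $h'$, and
\[
\db v'=\bar se^{-k\varphi}\db v+e^{-k\varphi}\bar\eta\wedge v .
\]
By \eqref{kill}, $\int\{\db v,su\}_{h''}=\int\{\db v',u\}_{h'}=0$. Hence $su$ is a section of $\calP^q$ for $h''$. Under Theorem \ref{main}(i), the map in the statement is $u\mapsto su$, which is injective.
\end{proof}

\subsection{Vanishing theorems and variations of Hodge structure}

\begin{theorem}\label{vanishing}
Let $X$ be compact K\"ahler, and let $(E,h)\ge_\Nak\theta$. Assume that $\theta\ge\varepsilon f^*\omega_Y$ on a set of positive measure, for some $\varepsilon>0$. Then
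\[
H^p(Y,R^qf_*\calS)=0\qquad\text{for all }p>0,\ q\ge0.
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to the constant map. It identifies $H^k(X,\calS)$ with the space of holomorphic $L^2$ forms $u$ of degree $n-k$ that satisfy (P2). For such a form, the points of $X^\circ$ at which (P1) holds for $f$ form an analytic set. By Theorem \ref{main}(ii), this set has positive measure, so it is all of the connected manifold $X^\circ$. Therefore
\[
H^k(X,\calS)\simeq\calP^k(Y)\simeq H^0(Y,R^kf_*\calS).
\]
These spaces are finite-dimensional. So all summands with $p>0$ in Corollary \ref{leray} vanish.
\end{proof}

\begin{corollary}\label{vhs}
Let $X$ be smooth. Let $S$ be the smallest nonzero piece of the Hodge filtration of a polarized variation of Hodge structure on $X^\circ$, with its Hodge metric $h_S$. Let $(F,h_F)\ge_\Nak0$ on $X$. Then $\calS(S\otimes F,h_S\otimes h_F)$ is coherent, and Theorems \ref{main}, \ref{torsion}, \ref{injectivity} and \ref{vanishing} apply to it.
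\end{corollary}

\begin{proof}
The metric $h_S$ is smooth and Nakano semi-positive on $X^\circ$, by Griffiths' curvature formula. It is tame on a log resolution of $(X,X\setminus X^\circ)$, by the Hodge norm estimates; see \cite{SZ21}. Since $h_F$ is locally bounded below, $h_S\otimes h_F$ is tame there as well. Now use Propositions \ref{examples}(ii) and \ref{coherence}, together with Grauert's theorem.
\end{proof}

In particular, $(F,h_F)$ may be any pseudo-effective line bundle with any semi-positive singular metric.

\subsection{Local freeness and cohomology of fibers}

\begin{theorem}\label{flat}
Assume that $Y$ is smooth and that $\calS$ is flat over $Y$. Let $X_y$ be the fiber over $y$, with its possibly non-reduced structure. Then for every integer $k$,
\[
H^k(X_y,\calS|_{X_y})\simeq\bigoplus_{j\ge0}\Tor_j^{\calO_{Y,y}}\big((R^{k+j}f_*\calS)_y,\CC\big).
\]
The stalks of $R^qf_*\calS$ have projective dimension at most $q$. In particular, $f_*\calS$ is locally free.
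\end{theorem}

\begin{proof}
Let $K^\bullet$ be the Koszul complex of a coordinate system centered at $y$. By flatness, $\calS\otimes f^*K^\bullet$ is a resolution of $\calS|_{X_y}$. The projection formula and Theorem \ref{main}(iii) give
\[
Rf_*(\calS|_{X_y})\simeq Rf_*\calS\otimes K^\bullet\simeq\bigoplus_qR^qf_*\calS\otimes K^\bullet[-q].
\]
Taking cohomology gives the formula. For $k=-1$ its left side is zero, so
\[
\Tor_{q+1}^{\calO_{Y,y}}\big((R^qf_*\calS)_y,\CC\big)=0\qquad\text{for all }q\ge0.
\]
This is the bound on the projective dimension.
\end{proof}

For example, suppose that $X=X^\circ$, that $Y$ is smooth, and that all fibers have dimension $\dim X-\dim Y$. If $\calE(h)=\calO(E)$, then $f_*(K_X\otimes E)$ is locally free. No condition is imposed on the singularities of the fibers or on the restrictions of $h$ to them.

\subsection{A counterexample for $p$-forms}

Let $h$ be strongly Nakano semi-positive on a manifold $X$. Put
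\[
\calI=\calI(h_L^{r+1}\otimes\pi^*\det h^*),\qquad\calJ=\pi_*\calI\subset\calO_X .
\]
By \cite[Proposition 3.1]{LLYZ}, $\pi_*(L_E\otimes\calI)=\calE(h)$.

\begin{proposition}\label{obstruction}
If $X$ is Stein and $E$ is trivial, there is an injection
\[
H^0\big(X,\calE(h)/\calJ\cdot\calO(E)\big)\hookrightarrow
H^1\big(\PP(E^*),\Omega^1_{\PP(E^*)}\otimes L_E\otimes\calI\big).
\]
Hence \eqref{pforms} for $p=q=1$ implies $\calE(h)=\calJ\cdot\calO(E)$.
\end{proposition}

\begin{proof}
The Euler sequence
\[
0\to\Omega^1_{\PP(E^*)/X}\otimes L_E\to\pi^*E\to L_E\to0
\]
is locally split, so it stays exact after tensoring with $\calI$. Taking direct images, we obtain an injection
\[
\calE(h)/\calJ\cdot\calO(E)\hookrightarrow R^1\pi_*\big(\Omega^1_{\PP(E^*)/X}\otimes L_E\otimes\calI\big).
\]
Since $X$ is Stein, the space of global sections of the target is $H^1(\PP(E^*),\Omega^1_{\PP(E^*)/X}\otimes L_E\otimes\calI)$. Since $\PP(E^*)$ is a product, $\Omega^1_{\PP(E^*)/X}$ is a direct summand of $\Omega^1_{\PP(E^*)}$. This gives the injection. The last assertion follows from Cartan's theorems A and B, because $H^1(X,\Omega^1_X\otimes\calE(h))=0$.
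\end{proof}

\begin{example}\label{counter}
Let $X=\PP^1$ and $E=\calO(2)\oplus\calO(1)$. Let $s$ be a section of $\calO(1)$ vanishing at $z=0$, and put $h=|s|^{-4}\oplus|s|^{-2}$. This metric is Griffiths semi-positive, and it is flat away from $z=0$. Near $z=0$, the weight of $h_L^3\otimes\pi^*\det h^*$ is
\[
3\log\big(|z|^4|w_1|^2+|z|^2|w_2|^2\big)-\log|z|^6=3\log\big(|z|^2|w_1|^2+|w_2|^2\big).
\]
This function is plurisubharmonic, so $h$ is strongly Nakano semi-positive. Its multiplier ideal is $\calI=\mm_P^2$, where $P$ is the point $z=w_2=0$.

Over a disc around $0$ we have $\calE(h)=z^2\calO\oplus z\calO$. By Proposition \ref{obstruction}, \eqref{pforms} fails on this disc for $p=q=1$.

It also fails on $\PP^1$. The bundle $K_{\PP(E^*)}\otimes L_E$ has degree $-1$ on the fibers of $\pi$, so all its cohomology groups vanish. Therefore
\[
H^1\big(\PP(E^*),\Omega^2_{\PP(E^*)}\otimes L_E\otimes\calI\big)\simeq\calO_{\PP(E^*),P}/\mm_P^2\simeq\CC^3,
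\]
whereas $\Omega^2_X=0$.
\end{example}

The argument for \eqref{pforms} in \cite{LLYZ} applies torsion-freeness to the higher direct images of $\Omega^p_{\PP(E^*)}\otimes L_E\otimes\calI$. In the example, the first of these is a nonzero torsion sheaf. The isomorphism of \cite[Theorem 1.3(i)]{LLYZ}, and the applications based on it, are not affected.

\begin{thebibliography}{LLYZ24}

\bibitem[Ber09]{Ber09} B.~Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. \textbf{169} (2009), 531--560.

\bibitem[dC98]{Cat98} M.~A.~de Cataldo, \emph{Singular hermitian metrics on vector bundles}, J. Reine Angew. Math. \textbf{502} (1998), 93--122.

\bibitem[Dem82]{Dem82} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{15} (1982), 457--511.

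\bibitem[Dem12]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DPS01]{DPS01} J.-P.~Demailly, T.~Peternell and M.~Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. \textbf{12} (2001), 689--741.

\bibitem[Fuj15]{Fuj15} T.~Fujisawa, \emph{A remark on the decomposition theorem for direct images of canonical sheaves tensorized with semipositive vector bundles}, arXiv:1512.03887.

\bibitem[Kol86]{Kol86} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. \textbf{123} (1986), 11--42; \textbf{124} (1986), 171--202.

\bibitem[LLYZ24]{LLYZ} Y.~Liu, Z.~Liu, H.~Yang and X.~Zhou, \emph{A Le Potier-type isomorphism twisted with multiplier submodule sheaves}, arXiv preprint, version of May 2024.

\bibitem[Mat15]{Mat16} S.~Matsumura, \emph{A vanishing theorem of Koll\'ar--Ohsawa type}, arXiv:1511.04222.

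\bibitem[Mat16]{Mat22} S.~Matsumura, \emph{Injectivity theorems with multiplier ideal sheaves for higher direct images under K\"ahler morphisms}, arXiv:1607.05554.

\bibitem[Mos69]{Mos69} U.~Mosco, \emph{Convergence of convex sets and of solutions of variational inequalities}, Adv. Math. \textbf{3} (1969), 510--585.

\bibitem[QZZ26]{QZZ26} C.~Qing, X.~Zhou and L.~Zhu, \emph{Optimal $L^2$ extension of cohomology classes and positivity of higher direct images}, arXiv:2612.01993.

\bibitem[Rau15]{Rau15} H.~Raufi, \emph{Singular hermitian metrics on holomorphic vector bundles}, Ark. Mat. \textbf{53} (2015), 359--382.

\bibitem[Sai91]{Sai91} M.~Saito, \emph{On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. \textbf{52}, Part 2 (1991), 509--517.

\bibitem[SZ21]{SZ21} J.~Shentu and C.~Zhao, \emph{$L^2$-extension of adjoint bundles and Koll\'ar's conjecture}, arXiv:2106.13407.

\bibitem[SZ22]{SZ22} J.~Shentu and C.~Zhao, \emph{Koll\'ar's package for twisted Saito's S-sheaves}, arXiv:2210.04131.

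\bibitem[SZ24]{SZ24} J.~Shentu and C.~Zhao, \emph{Koll\'ar's package for polystable locally abelian parabolic Higgs bundles}, arXiv:2401.17636.

\bibitem[Tak95]{Tak95} K.~Takegoshi, \emph{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. \textbf{303} (1995), 389--416.

\bibitem[Wat26a]{Wat26a} Y.~Watanabe, \emph{Equisingular approximation of singular Hermitian metrics on vector bundles and its applications}, arXiv:2612.37722.

\bibitem[Wat26b]{Wat26b} Y.~Watanabe, \emph{Positivity of higher direct images for pseudo-effective line bundles}, arXiv:2611.40494.

\bibitem[Wu19]{Wu21} X.~Wu, \emph{On the hard Lefschetz theorem for pseudoeffective line bundles}, arXiv:1911.13253.

\end{thebibliography}

\end{document}
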